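\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\St}{{\rm St}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\EL}{{\rm E}}
\newcommand{\Lt}{{\sf L}}
\newcommand{\Rt}{{\sf R}}

\begin{document}

\title[The Finiteness Problem for Soluble Groups]{The Finiteness Problem for Finitely Presented Soluble Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that no algorithm deciding whether a finitely presented soluble group is finite, nilpotent or polycyclic has a recursive time bound. The same construction shows that it is undecidable whether a finitely presented group has an infinite soluble quotient, or a largest finite soluble quotient.
\end{abstract}

\maketitle

\section{Introduction}

Soluble groups are those whose derived series $G=G^{(0)}\ge G^{(1)}\ge\cdots$ reaches the identity. For a group given by a finite presentation this series can be explored from the top. If $G/G^{(d)}$ is finite, then Reidemeister--Schreier rewriting yields a presentation for $G^{(d)}$, and from it one computes the abelian group $G^{(d)}/G^{(d+1)}$. The process ends when a factor is found to be infinite or trivial. If $G$ is soluble it must end, and it decides whether $G$ is finite.

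More can be decided. Cannonito (1980) shows that finiteness and nilpotency are recognisable for groups finitely presented in a soluble variety, and Baumslag, Cannonito and Miller (1981) show that polycyclicity is recognisable for finitely presented soluble groups. Practical methods for computing soluble quotients are given, for instance, by Plesken (1987) and Sims (1990). Two questions remain. Can the time needed to recognise these properties be bounded in terms of the presentation? And when $G$ is not known to be soluble, can one decide whether it has an infinite soluble quotient, or a largest finite one?

Several neighbouring problems are known to be unsolvable. Kharlampovich (1981) constructs a finitely presented soluble group with unsolvable word problem, and Kharlampovich, Myasnikov and Sapir (2017) construct residually finite ones whose word problems are solvable but arbitrarily hard. Bridson and Wilton (2015), building on Slobodskoi (1981), prove that the existence of a non-trivial finite quotient is undecidable; for simple quotients see Bridson {\it et al.}\ (2019). These results do not answer the two questions. In particular, the existence of a non-trivial soluble quotient can be read off from $G/G'$.

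Here both questions are answered in the negative. From a machine $M$ we compute a finite presentation for a group $G_M$. If $M$ rejects, then $G_M$ is a finite $2$-group. If $M$ accepts, then $G_M$ is soluble and has a subgroup of finite index mapping onto a prescribed finitely presented soluble group (Theorem \ref{main}). Because the group is soluble in both cases, the lower bound applies to algorithms which may assume that their input is soluble.

The construction passes from rewriting systems to rings and from rings to groups. The rewriting systems simulate one another, by the fixed-point method which G\'acs (1986) and Durand, Romashchenko and Shen (2012) developed for cellular automata and tilings. Witnessing a computation in a finite nilpotent semigroup goes back to Gurevich (1966). The passage from rings to groups rests on a theorem of Krsti\'c and McCool (1999). A related recent result, which is not used here, is the construction of an infinite-dimensional finitely presented nil algebra over $\F_2$ and of an infinite finitely presented periodic group (OpenAI, 2026). The last step of our construction attaches many copies of a given soluble group to a large finite $2$-group, and forces them to commute with a bounded number of relations.

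We collect the definitions and known results which are needed. A {\it machine} is a deterministic automaton with two stacks over a finite alphabet $\Delta$. A configuration is a triple $(q,\sigma,\tau)$, where $q$ is a state and $\sigma,\tau$ are words in $\Delta$. An instruction $(q,\alpha,\beta)\to(q',u,v)$, where $\alpha,\beta\in\Delta$ and $u,v$ are words of length at most two, changes $(q,\alpha\sigma,\beta\tau)$ to $(q',u\sigma,v\tau)$. The machine starts in $(q_{\rm in},\#,\#)$, where $\#\in\Delta$. It {\it accepts} if it reaches the state $q_{\rm acc}$ and {\it rejects} if it reaches $q_{\rm rej}$. In either case it {\it halts}, and no instruction applies in these two states. Since two stacks simulate a Turing tape, no recursive set contains all rejecting machines and no accepting machine.

Rings are associative and have an identity. For a ring $R$ and $n\ge 3$, the {\it Steinberg group} $\St_n(R)$ has generators $X_{ij}(r)$, for $r\in R$ and distinct $i,j\in\{1,\ldots,n\}$, and relations
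\begin{align*}
X_{ij}(r)X_{ij}(r')&=X_{ij}(r+r'),\\
[X_{ij}(r),X_{jk}(r')]&=X_{ik}(rr')&&\hbox{for } i\ne k,\\
[X_{ij}(r),X_{kl}(r')]&=1&&\hbox{for } j\ne k,\ i\ne l.
\end{align*}
It is perfect. Mapping $X_{ij}(r)$ to the elementary matrix with entry $r$ in position $(i,j)$ defines an epimorphism onto a subgroup $\EL_n(R)$ of $\GL_n(R)$, with kernel $K_2(n,R)$.

Part (a) of the next theorem is due to Krsti\'c and McCool (1999). Part (b) is due to Bass (1964) and Vaserstein (1969). For (c) see van der Kallen (1976), Suslin and Tulenbaev (1976), and Milnor (1971, Theorem 5.1). Parts (b) and (c) hold for all rings of stable rank one.

\begin{theorem}\label{steinberg}
Let $R$ be a ring and $n\ge4$.
\begin{enumerate}
\item[(a)] If $R$ is finitely presented, then so is $\St_n(R)$.
\item[(b)] If $R$ is local, then $\GL_n(R)\cap\EL_{n+1}(R)=\EL_n(R)$.
\item[(c)] If $R$ is local, then $K_2(n,R)$ is central in $\St_n(R)$ and the natural map $K_2(n,R)\to K_2(n+1,R)$ is an isomorphism.
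\end{enumerate}
\end{theorem}

We also use a special case of Theorem A of Bridson {\it et al.}\ (2013).

\begin{theorem}\label{pairs}
A subgroup of a direct product of finitely many finitely presented groups is finitely presented if it projects onto the product of every two factors.
\end{theorem}

\section{Live words}

A {\it system} consists of a finite alphabet, a set of {\it forbidden} words of length two, and a set of {\it moves} $ab\leftrightarrow cd$, where $a,b,c,d$ are letters. Moves may be applied in either direction to a subword. Two words are {\it equivalent} if a sequence of moves takes one to the other. A word is {\it live} if no equivalent word contains a forbidden pair. Subwords of live words are live.

Fix a machine $M$. In this section we compute a system whose live words, when $M$ halts, are bounded in length but can be longer than the computation of $M$.

\subsection{The system of a Turing machine}

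Let $U$ be a deterministic Turing machine with state set $Q$, which is to be run on a tape of $2N$ cells, where $N\ge2$. A tape symbol consists of a {\it data bit}, a {\it guess bit} and a scratch symbol. The head moves by one cell in every step, and a step may depend on whether the scanned cell has number $1$, $N+1$ or $2N$. There is an initial state $q_0$, and a final state $q_1$ in which no step is made.

The system $\T(U,N)$ has {\it free} letters $(i,d)$, where $1\le i\le N$ and $d$ is a data bit. It also has {\it busy} letters $(i,x,h)$, where $1\le i\le 2N$, $x$ is a tape symbol and
$$h\in\{\Lt,\Rt,*\}\cup\bigl(Q\times\{0,\ldots,N^3\}\bigr).$$
In both cases the {\it position} of the letter is $i$ modulo $N$. An {\it idle segment} is a word
$$(1,x_1,\Lt)\cdots(k-1,x_{k-1},\Lt)\,(k,x_k,*)\qquad(2\le k\le 2N),$$
and a {\it working segment} is a word
$$(1,x_1,\Lt)\cdots(k-1,x_{k-1},\Lt)\,(k,x_k,(q,t))\,(k+1,x_{k+1},\Rt)\cdots(2N,x_{2N},\Rt)$$
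with $1\le k\le 2N$. A word is {\it regular} if it is a product of free letters and segments, and the position increases by one from each letter to the next. A {\it block} is a subword of length $N$ whose first letter has position $1$.

A working segment records a configuration of $U$ and a time $t$. If $t<N^3$ and $U$ can make a step without leaving the tape, then the segment has a {\it successor}, which records the next configuration and the time $t+1$. Whether this is so depends only on the letter $(k,x_k,(q,t))$. If there is no successor we call this letter {\it dead}, unless $k=2N$ and $q=q_1$. By taking successors as long as possible every working segment reaches its {\it final form}.

A pair of letters is forbidden if it contains a dead letter or occurs in no regular word. The moves are as follows.
\begin{enumerate}
\item $(1,d)(2,d')\leftrightarrow(1,x,\Lt)(2,x',*)$, whenever $x$ and $x'$ have data bits $d$ and $d'$.
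\item $(i,x,*)(j,d')\leftrightarrow(i,x,\Lt)(i+1,x',*)$, whenever $2\le i<2N$, $j\equiv i+1$ modulo $N$, and $x'$ has data bit $d'$.
\item $(2N-1,x,\Lt)(2N,x',*)\leftrightarrow(2N-1,x,\Lt)(2N,x',h)$, where $h=(q_0,0)$ or $h=(q_1,t)$ for some $t$.
\item The two letters in which a working segment differs from its successor may be exchanged with the corresponding letters of the successor.
\end{enumerate}
Moves preserve regularity. Moves (1) and (2) create, extend, shorten and remove idle segments. They preserve data bits, while the guess bits and scratch symbols which they introduce are arbitrary.

\subsection{Choosing the Turing machine}

For large $N$ a letter of $\T(U,N+1)$ has a {\it code} of $N$ bits, obtained by writing its entries in binary and padding with zeros. The code of a word is the concatenation of the codes of its letters. We choose $U$ so that, when started in state $q_0$ on cell $2N$ of a tape with arbitrary contents, it acts as follows.
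\begin{enumerate}
\item[(i)] It {\it fails}, that is, it stops in a state other than $q_1$, if $M$ halts in fewer than $\log_2N$ steps. It also fails if the data bits are not the code of a pair $ab$ of letters of $\T(U,N+1)$, or if this pair is forbidden.
\item[(ii)] Otherwise it tests whether the guess bits are the code of a pair $cd$ for which $ab\leftrightarrow cd$ is a move of $\T(U,N+1)$. If so, it replaces the data bits by the guess bits; if not, it leaves them unchanged. It then stops on cell $2N$ in state $q_1$.
\end{enumerate}

This specification refers to $U$ itself, and it is met by the construction in the recursion theorem (see Sipser, 2013, Section 6.1). The machine $U$ clears the scratch track and prints its own description and that of $M$. It then runs a routine which does not depend on $M$. The printing needs at most $m$ steps and cells, where $m$ is computable from $M$.

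The routine finds $N$ in binary, checks the padding, and moves the $O(m+\log N)$ significant bits of the codes to and from its work area. This takes $O(N^2+mN)$ steps. The remaining tests are a simulation of $M$ for $\log_2N$ steps, comparisons of binary numbers, and searches in the transition table of $U$. They take time and space bounded by a fixed polynomial in $m+\log N$. Hence we can compute from $M$ both $U$ and a number $N_0$ such that, for all $N\ge N_0$, the codes exist and $U$ performs (i) and (ii) within $2N$ cells and $N^3$ steps. We write $\T_N$ for $\T(U,N)$ and assume from now on that $N\ge N_0$.

\subsection{The lengths of live words}

\begin{lemma}\label{up}
The system $\T_N$ has a live word of length $N$. If $M$ does not halt in fewer than $\log_2N$ steps and $\T_{N+1}$ has a live word of length $n$, then $\T_N$ has a live word of length $nN$.
\end{lemma}

\begin{proof}
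A word equivalent to a single block of free letters is regular and is too short to contain a working segment. Such a block is therefore live.

Define the {\it value} of a regular word by replacing each working segment by its final form and then reading the data bits. The value is undefined if one of these final forms contains a dead letter. Let $u$ be a live word of $\T_{N+1}$ of length $n$, and let $v$ consist of $n$ blocks of free letters whose data bits are the code of $u$. We claim that every word equivalent to $v$ has as its value the code of a word equivalent to $u$.

Moves (1), (2) and (4) do not change the value, in whichever direction they are applied, and neither does move (3) with $h=(q_1,t)$. Suppose move (3) replaces $*$ by $(q_0,0)$. The data bits of the segment are the code of a pair $ab$ occurring in a word equivalent to $u$, so $ab$ is not forbidden. Thus $U$ does not fail, and the data bits of the final form are the code of $ab$ or of a pair obtained from it by a move of $\T_{N+1}$. Suppose instead that $(q_0,0)$ is replaced by $*$. As the value was defined, $U$ does not fail on this segment. Its data bits are therefore the code of a pair which differs by at most one move from the pair coded in the final form. This proves the claim.

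Every word equivalent to $v$ is thus regular and has no dead letter, so $v$ is live.
\end{proof}

\begin{lemma}\label{down}
Let $n\ge2$. If $\T_N$ has a live word of length $(n+5)N$, then $M$ does not halt in fewer than $\log_2N$ steps, and $\T_{N+1}$ has a live word of length $n$.
\end{lemma}

\begin{proof}
Consider a word of this length without forbidden pairs. Except at the ends of the word, a busy letter with first entry $i>1$ is preceded by one with first entry $i-1$, and a busy letter with $i<2N$ and $h\ne *$ is followed by one with first entry $i+1$. Along such a run $\Lt$ is followed by $\Lt$, by $*$ or by some $(q,t)$, while $(q,t)$ and $\Rt$ are followed by $\Rt$, and $*$ ends the run. The letters $(1,x,\Rt)$, $(1,x,*)$ and $(2N,x,\Lt)$ do not occur. Hence the word becomes regular when fewer than $2N$ letters are deleted at each end.

Do this to the given live word. Bring each working segment to its final form. No dead letter can appear, so move (3) makes the segment idle. Now remove all idle segments. The result is a live word of free letters, and it contains a subword $v$ consisting of $n$ blocks.

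Any two adjacent blocks of $v$ can be turned into an idle segment with any chosen guess bits, and $U$ can be run on it. Since $v$ is live, $U$ does not fail. Hence $M$ does not halt in fewer than $\log_2N$ steps, and the data bits of $v$ are the code of a word $u$ without forbidden pairs. By choosing the guess bits and removing the segment after the run we can imitate any move applicable to $u$. The same argument then applies to the resulting word. Therefore $u$ is live.
\end{proof}

\begin{theorem}\label{live}
If $M$ halts after $s$ steps, then $\T_{N_0}$ has only finitely many live words, and it has one of length $2s+1$.
\end{theorem}

\begin{proof}
Let $N_1$ be the least integer with $N_1\ge N_0$ and $N_1>2^s$. By Lemma \ref{down} the system $\T_{N_1}$ has no live word of length $7N_1$. Downward induction with the same lemma bounds the lengths of the live words of $\T_{N_0}$. Downward induction with Lemma \ref{up} gives a live word of $\T_{N_0}$ of length at least $N_1$, and $N_1\ge 2s+1$.
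\end{proof}

\section{A finite local ring}

All algebras in this section are over $\F_2$ and are presented by relations without constant terms. For such an algebra $R$ let $R_+$ be the ideal generated by the given generators, so that $R/R_+=\F_2$. If there are finitely many generators and $R_+$ is nilpotent, then $R$ is a finite local ring.

\begin{theorem}\label{ring}
From a machine $M$ one can compute a finite presentation of an algebra $R$ on three generators $\xi,\eta,\zeta$, and an expression for an element $w\in R_+$, with the following property. If $M$ halts, then $R_+$ is nilpotent, and $w=0$ if and only if $M$ rejects.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the alphabet of $\T_{N_0}$. Define an algebra $B$ with generators $(a,a',\delta)\in\Sigma\times\Sigma\times\Delta$ and, for all $a',b'\in\Sigma$ and $\delta,\delta'\in\Delta$, the relations
\begin{align*}
(a,a',\delta)(b,b',\delta')&=(c,a',\delta)(d,b',\delta')&&\hbox{if $ab\leftrightarrow cd$ is a move,}\\
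(a,a',\delta)(b,b',\delta')&=0&&\hbox{if $ab$ is forbidden.}
\end{align*}
It has a basis consisting of the triples $(v,v',\sigma)$ of words of equal length in which $v$ is live and is taken up to equivalence. Put $y_\delta=\sum_{a\in\Sigma}(a,a,\delta)$, and for a word $\sigma$ in $\Delta$ let $y_\sigma$ be the corresponding product.

Let $C=B\otimes B\otimes B$, which is finitely presented. Adjoin the states of $M$ as new generators, with the relations $gq=0$ for every state $q$ and every generator $g$, old or new. This gives the algebra $C\oplus\bigoplus_q qC$. Let $R'$ be its quotient by the relation $q_{\rm rej}=0$ and the relations
$$q\,(y_\alpha\otimes y_\beta\otimes1)=q'\,(y_u\otimes y_v\otimes y_\#),$$
one for each instruction $(q,\alpha,\beta)\to(q',u,v)$. The ideal factored out is the right $C$-submodule of $\bigoplus_q qC$ generated by these relations. Put $w=q_{\rm in}(y_\#\otimes y_\#\otimes1)$.

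Suppose that $M$ halts after $s$ steps. Then $B_+$ is nilpotent by Theorem \ref{live}, and hence so is $R'_+$. If $M$ is in configuration $(q,\sigma,\tau)$ after $k$ steps, then $w=q(y_\sigma\otimes y_\tau\otimes y_\#^k)$. Thus $w=0$ if $M$ rejects.

Suppose that $M$ accepts. Fix a live word $z$ of length $2s+1$. Let $P$ be the free algebra on $\Delta$ modulo all words longer than $z$. Define a linear map $\pi:B\to P$ by
$$\pi(v,v',\sigma)=\begin{cases}\sigma&\hbox{if $z=z'v'$ for a word $z'$ such that $z'v$ is equivalent to $z$,}\\ 0&\hbox{otherwise.}\end{cases}$$
Then $\pi(1)=1$, and we claim that $\pi(y_\delta b)=\delta\,\pi(b)$ for all $b\in B$. For $b=(v,v',\sigma)$ we have $y_\delta b=\sum_a(av,av',\delta\sigma)$. If $v'$ is not a proper suffix of $z$, then both sides of the claim vanish. If it is, then $av'$ is a suffix of $z$ for exactly one letter $a$, and the conditions defining $\pi(av,av',\delta\sigma)$ and $\pi(b)$ are the same. This proves the claim.

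For a state $q$ and words $\sigma,\tau,\rho$ in $\Delta$ put $f(q,\sigma,\tau,\rho)=1$ if $(q,\sigma,\tau)$ leads in exactly $s-|\rho|$ steps to the configuration in which $M$ halts, and $f(q,\sigma,\tau,\rho)=0$ otherwise. A step changes the length of a stack by at most one, so $f$ vanishes if one of the three words is longer than $2s+1$. Hence $f$ defines a linear functional on $\bigoplus_q q(P\otimes P\otimes P)$. As $M$ is deterministic,
$$f(q,\alpha\sigma,\beta\tau,\rho)=f(q',u\sigma,v\tau,\#\rho)$$
for each instruction, and $f(q_{\rm rej},\sigma,\tau,\rho)=0$. By the claim, the composite of $\pi\otimes\pi\otimes\pi$ with $f$ vanishes on the submodule factored out. It takes the value $1$ on $w$, and so $w\ne0$ in $R'$.

It remains to reduce the number of generators. Write $R'=\F_2\langle g_1,\ldots,g_k\rangle/I$. Let $R$ have generators $\xi,\eta,\zeta$, the relations
$$\eta^{k+1}=\xi\xi=\xi\zeta=\eta\xi=\zeta\eta=\zeta\zeta=0,$$
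and the relations of $R'$ with $g_i$ replaced by $\xi\eta^i\zeta$. A monomial which survives the displayed relations is either a positive power of $\eta$ or has a unique expression $pgp'$, where $g$ is a word in the $g_i$, and $p\in\{1,\zeta,\eta\zeta,\ldots,\eta^k\zeta\}$ and $p'\in\{1,\xi,\xi\eta,\ldots,\xi\eta^k\}$. Since the elements of $I$ have no constant terms, the remaining relations generate the ideal $\bigoplus pIp'$. Hence $R'$ embeds in $R$, and $R_+$ is nilpotent whenever $R'_+$ is.
\end{proof}

\section{The frame group}

In this section $R$ is an $\F_2$-algebra generated by $\xi,\eta,\zeta$ for which $R_+$ is a proper nilpotent ideal. We define a soluble group $D$ on which $\Gamma=\St_6(R)$ acts. The number of generators and relations of $D$ grows with $|R|$, but the number of their orbits under $\Gamma$ does not.

\subsection{Frames}

The group $\Gamma$ acts on the right $R$-module $R^6$ of columns, with standard basis $e_1,\ldots,e_6$. A {\it $k$-frame} is a $k$-tuple of vectors whose images in $(R/R_+)^6=\F_2^6$ are linearly independent. Let $K$ be the kernel of $\Gamma\to\St_6(\F_2)$.

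\begin{lemma}\label{frames}
\begin{enumerate}
\item[(a)] The group $\Gamma$ is finite and $K$ is a $2$-group.
\item[(b)] For $k\le4$ the group $\Gamma$ is transitive on $k$-frames.
\item[(c)] For $0\le k\le2$ the stabiliser of $(e_1,\ldots,e_k)$ in $\Gamma$ is generated by the $X_{ij}(r)$ with $j>k$ and $r\in\{1,\xi,\eta,\zeta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Theorem \ref{steinberg}(c) the centre of the perfect group $\Gamma$ has finite index, so $\Gamma$ is finite by Schur's theorem. The image of $K$ in $\GL_6(R)$ consists of matrices congruent to $1$ modulo $R_+$ and is a $2$-group. Thus $K$ is nilpotent. It is generated by the conjugates of the $X_{ij}(r)$ with $r\in R_+$, and these have order at most two. Hence $K$ is a $2$-group.

(b) Suppose that the first $j-1$ vectors of a frame are $e_1,\ldots,e_{j-1}$. The next vector has a unit in one of the coordinates $j,\ldots,6$. Adding left multiples of these coordinates, of which there are at least two, to other coordinates transforms it into $e_j$ and fixes $e_1,\ldots,e_{j-1}$.

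(c) By the Steinberg relations the subgroup generated by the given elements contains $X_{ij}(r)$ for all $j>k$ and $r\in R$. Its image consists of the block matrices $\bigl(\begin{smallmatrix}1&*\\0&g\end{smallmatrix}\bigr)$ with $g\in\EL_{6-k}(R)$. By Theorem \ref{steinberg}(b) and (c), with the indices renumbered, this image is the whole stabiliser in $\EL_6(R)$, and the subgroup contains $K_2(6,R)$.
\end{proof}

\subsection{A presentation for the frame group}

Let $H$ be a finitely presented soluble group and put
$$H_4=\{(h_1,h_2,h_3,h_4)\in H^4\mid h_1h_2h_3h_4\in H'\}.$$
The symmetric group on four letters acts on $H_4$ by permuting coordinates. Let $S=H_4\rtimes{\rm Alt}(4)$, let $c\in S$ be the $3$-cycle $(1\,2\,3)$, and let $\theta$ be the automorphism of $S$ induced by $(1\,2)$. Then $\theta$ has order two and inverts $c$.

\begin{lemma}\label{local}
The group $S$ is finitely presented and soluble, and it is the normal closure of $c$.
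\end{lemma}

\begin{proof}
Solubility is clear and finite presentability follows from Theorem \ref{pairs}. The normal closure of $c$ contains ${\rm Alt}(4)$, and so it contains the commutator of $(h,h^{-1},1,1)$ with $(1\,3\,4)$. As ${\rm Alt}(4)$ is $2$-transitive, it contains every element with entries $h$ and $h^{-1}$ in two coordinates and $1$ in the others. Commutators of such elements generate $(H')^4$, and modulo $(H')^4$ these elements generate $H_4$.
\end{proof}

Fix a finite presentation for $S$ on a generating set $Y$ containing $c$. The {\it frame group} $D$ has the following generators, where $s$ runs through $Y$:
\begin{itemize}
\item $\iota$ and $s$, attached to the empty frame;
\item $\lambda(x)$, $s_0(x)$ and $s_1(x)$, for each $1$-frame $x$;
\item $\mu(x,y)$, for each $2$-frame $(x,y)$.
\end{itemize}
We call $\iota$, $\lambda(x)$ and $\mu(x,y)$ {\it signs}. For $\varepsilon\in\{0,1\}$ put $S_\varepsilon(x)=\langle s_\varepsilon(x)\mid s\in Y\rangle$. The relations are as follows.
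\begin{enumerate}
\item[(D1)] Every sign has square $1$. Two signs commute if the concatenation of their frames is a frame.
\item[(D2)] For each $2$-frame $(x,x')$ we have $\lambda(x+x')=\lambda(x)\lambda(x')$. For each $3$-frame $(x,x',y)$ we have
$$\mu(x+x',y)=\mu(x,y)\mu(x',y),\qquad \mu(y,x+x')=\mu(y,x)\mu(y,x').$$
\item[(D3)] For each $x$ and $\varepsilon$ the elements $s_\varepsilon(x)$ satisfy the defining relations of $S$, so that $s\mapsto s_\varepsilon(x)$ extends to a homomorphism on $S$. Moreover $s_\varepsilon(x)^\iota=(s^\theta)_\varepsilon(x)$.
\item[(D4)] The generators of $S_0(x)$ commute with those of $S_1(x)$, and $s=s_0(x)s_1(x)$.
\item[(D5)] For each $2$-frame $(x,y)$ the elements $\lambda(x)$ and $\mu(x,y)$ commute with the generators of $S_0(x)$, and the elements $\iota\lambda(x)$ and $\mu(x,y)\lambda(y)$ commute with the generators of $S_1(x)$.
\end{enumerate}
The action of $\Gamma$ on frames permutes these generators and relations, so $\Gamma$ acts on $D$.

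The meaning of the relations is shown by the following homomorphisms. For an additive map $\psi:R^6\to\F_2$ define $\hat\psi:D\to S\rtimes\langle\theta\rangle$ by
$$\iota\mapsto\theta,\qquad\lambda(x)\mapsto\theta^{\psi(x)},\qquad\mu(x,y)\mapsto\theta^{\psi(x)\psi(y)},\qquad s\mapsto s,$$
and by mapping $s_\varepsilon(x)$ to $s$ if $\psi(x)=\varepsilon$ and to $1$ otherwise. Each of (D1)--(D5) holds for these images, and $\hat\psi$ is an epimorphism.

\subsection{The structure of the frame group}

Let $\Phi$ be the subgroup of $D$ generated by the signs, and let $\Lambda$ be generated by the $\lambda(x)$.

\begin{lemma}\label{signs}
The group $\Phi$ is a finite elementary abelian $2$-group. For each $1$-frame $x$ and all $u,u'\in\Lambda$ the subgroups $S_0(x)^u$ and $S_1(x)^{u'}$ commute.
\end{lemma}

\begin{proof}
The frames of two given signs span a subspace of dimension at most four in $\F_2^6$. Choose vectors $z,z'$ whose images are independent modulo this subspace. If the first sign is $\lambda(x)$ or $\mu(x,y)$, then (D2) gives
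\begin{align*}
\lambda(x)&=\lambda(x+z)\,\lambda(z),\\
\mu(x,y)&=\mu(x+z,y+z')\,\mu(x+z,z')\,\mu(z,y+z')\,\mu(z,z').
\end{align*}
By (D1) every factor on the right commutes with the second sign, and so does $\iota$. This proves the first assertion.

If $v$ and $x$ have the same image in $\F_2^6$ and $(x,z)$ is a frame, then $(x,v+z)$ is a frame and $\lambda(v)=\lambda(v+z)\lambda(z)$. Hence every $u\in\Lambda$ can be written as $\prod\lambda(y_i)$, where each $(x,y_i)$ is a frame. Put $\phi=\prod\mu(x,y_i)$. By (D5), $\phi$ centralises $S_0(x)$ and $\phi u$ centralises $S_1(x)$. Conjugating $[S_0(x),S_1(x)]=1$ by $\phi$ therefore gives $[S_0(x),S_1(x)^u]=1$. The second assertion follows on conjugating by $\Lambda$.
\end{proof}

Define subgroups of $D$ by
$$A=\langle c^u\mid u\in\Lambda\rangle,\qquad A_\varepsilon(x)=\langle c_\varepsilon(x)^u\mid u\in\Lambda\rangle.$$
For a character $\chi:\Lambda\to\{\pm1\}$ define $\chi[x]\in\{0,1\}$ by $\chi(\lambda(x))=(-1)^{\chi[x]}$.

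\begin{lemma}\label{base}
The group $A$ is an elementary abelian $3$-group, and $A=A_0(x)A_1(x)$ for each $x$. If $d_\chi$ denotes the component of $c$ in the $\chi$-eigenspace of $\Lambda$ on $A$, then the $d_\chi$ generate $A$, and $d_\chi\in A_{\chi[x]}(x)$ for each $x$.
\end{lemma}

\begin{proof}
By (D3)--(D5) we have $c=c_0(x)c_1(x)$ and $c^{\lambda(x)}=c_0(x)c_1(x)^{-1}$. The two factors commute and have order dividing three, so both lie in $A$. Hence $A=A_0(x)A_1(x)$, and these two subgroups commute by Lemma \ref{signs}.

Let $a=a_0a_1$ and $b=b_0b_1$, with $a_\varepsilon,b_\varepsilon\in A_\varepsilon(x)$. If $[a,b]=[a_0,b_0][a_1,b_1]$ is central in $A$, then so is each factor, because the factors lie in commuting subgroups which generate $A$. In that case $a$ commutes with $b_0b_1^{-1}$ modulo the centre. Thus if $c$ commutes with $c^u$ modulo the centre, it also commutes with $c^{u\lambda(x)}$ modulo the centre. By induction, starting from $u=1$, it follows that $A$ is nilpotent of class at most two.

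Now $A/A'$ is a cyclic $\F_3\Lambda$-module, and so it is a direct sum of eigenspaces of dimension at most one. The element $\lambda(x)$ acts as $(-1)^\varepsilon$ on the image of $A_\varepsilon(x)$, so the $\chi$-eigenspace lies in the image of $A_{\chi[x]}(x)$. Two distinct characters differ on some $\lambda(x)$. The alternating bilinear commutator map on $A/A'$ therefore vanishes on every pair of eigenspaces. Hence $A$ is abelian, and the remaining assertions follow.
\end{proof}

Let $S_*$ be the subgroup of $D$ generated by $Y$. By (D3) and (D4) it is a homomorphic image of $S$. Put $E=\langle A,S_*\rangle$.

\begin{theorem}\label{soluble}
The subgroup $E$ is soluble and is the normal closure of $c$ in $D$. Moreover $D=E\Phi$. In particular, $D$ is soluble.
\end{theorem}

\begin{proof}
Put $E_\varepsilon(x)=\langle A_\varepsilon(x),S_\varepsilon(x)\rangle$. By Lemma \ref{signs} the subgroups $E_0(x)$ and $E_1(x)$ commute, and their product contains $E$. By Lemma \ref{local} the group $S_\varepsilon(x)$ is generated by the conjugates of $c_\varepsilon(x)$ under $S_\varepsilon(x)$. These are its conjugates under $S_*$, by (D4), and so $S_\varepsilon(x)\le E$. Therefore
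$$E=E_0(x)E_1(x)$$
for every $x$, and both factors are normal in $E$.

Let $E_\chi$ be the normal closure of $d_\chi$ in $E$. By Lemma \ref{base} it lies in $E_{\chi[x]}(x)$ for every $x$. Hence $E_\chi$ and $E_{\chi'}$ commute when $\chi\ne\chi'$. The product of all the $E_\chi$ is a normal subgroup of $E$ containing $A$. It contains $c$, hence $S_*$, and so it equals $E$.

On $E_\chi$ the element $d_\chi$ acts as $c$ does, and every other $d_{\chi'}$ acts trivially. Thus $E$ and $S_*$ induce the same group of automorphisms on $E_\chi$. This group is soluble and contains the inner automorphisms of $E_\chi$. It follows that each $E_\chi$ is soluble, and so is their product $E$.

The sign $\iota$ normalises each $E_\varepsilon(x)$. By (D5) and Lemma \ref{signs}, $\lambda(x)$ centralises $E_0(x)$ and acts on $E_1(x)$ as $\iota$ does, so it normalises $E$. Likewise $\mu(x,y)$ centralises $E_0(x)$ and acts on $E_1(x)$ as $\lambda(y)$ does, so it too normalises $E$. All generators of $D$ lie in $E\Phi$. Hence $D=E\Phi$, and $E$ is normal in $D$. Finally, $A$ and $S_*$ lie in the normal closure of $c$.
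\end{proof}

\section{The group of a machine}

Fix a finitely presented soluble group $H$, and a presentation for the group $S$ as in Section 4.2. By Theorem \ref{steinberg}(a) we may also fix a finite presentation for $\St_6(\F_2\langle\xi,\eta,\zeta\rangle)$ on the generators $X_{ij}(r)$ with $r\in\{1,\xi,\eta,\zeta\}$. For any other $r$ a word for $X_{ij}(r)$ can be computed from the Steinberg relations.

The construction takes as input a machine $M$. Its output is a finite presentation for a group $G_M$, obtained in the following steps.
\begin{enumerate}
\item Compute the presentation of $R$ and the element $w$ of Theorem \ref{ring}.
\item To the fixed presentation of the Steinberg group add the relator $X_{12}(r)$ for each defining relation $r=0$ of $R$. The normal closure of these relators contains $X_{ij}(r)$ for all $i\ne j$ and all $r$ in the defining ideal, so this presents $\Gamma=\St_6(R)$.
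\item Add the generators of $D$ attached to the frames $(e_1,\ldots,e_k)$ for $k=0,1,2$. Add relations making each of them commute with the elements listed for that $k$ in Lemma \ref{frames}(c).
\item Add the instances of (D1)--(D5) in which all vectors lie in $\F_2^6$. Here a generator attached to another frame is written as a conjugate of one from step (3) by a fixed word in the $X_{ij}(1)$.
\item For $1\le i\le6$ choose $j\ne i$ and put $z_i=\lambda(e_j+e_iw)\lambda(e_j)$, where $\lambda(e_j+e_iw)$ is written as the conjugate of $\lambda(e_j)$ by $X_{ij}(w)$. For $J\subseteq\{1,\ldots,6\}$ put $z_J=\prod_{i\in J}z_i$. Add the relator
$$r_w=\prod_{J}c^{z_J},$$
with the $64$ factors in some fixed order. Call the resulting group $\tilde G_M$.
\item Map $\tilde G_M$ onto the fixed finite group $\St_6(\F_2)$ by setting $\xi=\eta=\zeta=0$ and mapping the generators from step (3) to $1$. Let $G_M$ be the kernel, and compute a presentation for it by Reidemeister--Schreier rewriting.
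\end{enumerate}
These steps can be carried out whether or not $M$ halts.

\begin{theorem}\label{main}
If $M$ rejects, then $G_M$ is a finite $2$-group. If $M$ accepts, then $G_M$ is soluble and has a subgroup of finite index which maps onto $H$.
\end{theorem}

\begin{proof}
Suppose that $M$ halts. By Theorem \ref{ring} the results of Section 4 apply to $R$. By Lemma \ref{frames}(b) and (c), the group obtained in step (3) is the semidirect product with $\Gamma$ of the free group on all the generators of $D$. Every relation in (D1)--(D5) is indexed by a $k$-frame with $k\le4$, so it is a translate under $\Gamma$ of a relation added in step (4). The group obtained in that step is therefore $D\rtimes\Gamma$. Let $\bar D$ be the quotient of $D$ by the normal closure of the $\Gamma$-translates of $r_w$. Then
$$G_M=\bar D\rtimes K.$$
This group is soluble by Theorem \ref{soluble} and Lemma \ref{frames}(a).

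If $M$ rejects, then $w=0$. Hence every $z_i$ is trivial and $r_w=c^{64}=c$. By Theorem \ref{soluble} the group $\bar D$ is a quotient of $\Phi$, and $G_M$ is a finite $2$-group.

If $M$ accepts, then $w\ne0$. As $R_+$ is nilpotent, $w\notin R_+w$. Choose an additive map $f:R\to\F_2$ with $f(w)=1$ and $f(R_+w)=0$, and let $\psi(v)$ be the value of $f$ on the first coordinate of $v\in R^6$. Then $\psi(vw)$ is the first coordinate of $v$ modulo $R_+$. For $\gamma\in\Gamma$ the epimorphism $\hat\psi$ maps the $\gamma$-translate of $z_i$ to $\theta^{m_i}$, where $m_i=\psi((\gamma e_i)w)$. It therefore maps the $\gamma$-translate of $r_w$ to $c^m$, where
$$m=\prod_{i=1}^6\bigl(1+(-1)^{m_i}\bigr).$$
Now $(m_1,\ldots,m_6)$ is the first row of an invertible matrix over $\F_2$. Hence some $m_i$ is $1$, and $m=0$. Thus $\hat\psi$ induces an epimorphism of $\bar D$ onto $S\rtimes\langle\theta\rangle$. The preimage of $H_4$ in $\bar D$ has finite index in $G_M$, and it maps onto $H$.
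\end{proof}

\section{Algorithmic consequences}

In this section $H=\langle a,b\mid a^b=a^2\rangle$. This group is metabelian, is not polycyclic, and maps onto the infinite cyclic group. Thus $G_M$ is a finite $2$-group if $M$ rejects, and is soluble but not polycyclic if $M$ accepts.

\subsection{Running times}

\begin{theorem}\label{time}
Let $\mathcal P$ be a class of groups which contains all finite $2$-groups and whose finitely generated members are polycyclic, for example the class of finite, of nilpotent, or of polycyclic groups. Consider any algorithm which, given a finite presentation of a soluble group, decides whether the group lies in $\mathcal P$. Its running time on such presentations is not bounded by a recursive function of their length.
\end{theorem}

\begin{proof}
Suppose that $t$ is a recursive bound. Given $M$, let $n$ be the length of the presentation for $G_M$, and run the algorithm on it for at most $t(n)$ steps. The machines for which it answers ``yes'' in this time form a recursive set. By Theorem \ref{main} this set contains all rejecting machines and no accepting machine, which is impossible.
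\end{proof}

\subsection{Soluble quotients}

\begin{theorem}
For each of the following properties there is no algorithm which decides whether a group given by a finite presentation has it:
\begin{enumerate}
\item having an infinite soluble quotient;
\item having a soluble quotient which is not polycyclic;
\item having a largest finite soluble quotient;
\item having a finite soluble quotient of order divisible by a fixed odd prime.
\end{enumerate}
\end{theorem}

\begin{proof}
If $M$ rejects, then $G_M$ has property (3) and none of the others. If $M$ accepts, then $G_M$ has properties (1) and (2). Further, for every $n$ it has a subgroup of finite index mapping onto a cyclic group of order $n$. Factoring out the core of the kernel gives a finite soluble quotient of order divisible by $n$. Hence $G_M$ has property (4) and does not have property (3). An algorithm for any of the four would thus separate rejecting from accepting machines.
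\end{proof}

\subsection{Finite $2$-groups with short presentations}

\begin{theorem}
Neither the derived length nor the order of a finite $2$-group is bounded by a recursive function of the length of a presentation for it.
\end{theorem}

\begin{proof}
A bound on the order gives a bound on the derived length, so suppose that $t$ is a recursive bound for the latter. Let $n$ be the length of the presentation for $G_M$. Compute the first $t(n)+1$ factors of the derived series of $G_M$, stopping if one of them is infinite. If $M$ rejects, a trivial factor is found. If $M$ accepts, none is found, because $G_M$ is soluble and infinite. Again this separates rejecting from accepting machines.
\end{proof}

\subsection{Conclusions}

Theorem \ref{time} depends on the derived length being unknown. If a bound for it is supplied with the presentation, then the process described in the introduction can be cut off at that depth, and its running time is a recursive function of the input. The results here give no lower bound for that problem.

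\end{document}
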